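# Phonon and Roton Dispersion Laws in Causal Effective Field Theories

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

**State of the art.** A flowing superfluid imitates a curved spacetime only at low momentum. Near an acoustic horizon the corrections to the linear phonon law matter. Biondi [1] derived the first of them, $\varepsilon=c_sp+\alpha p^3+\dots$, from a complex scalar field with quartic interaction, and asked which low-energy constants (LECs) make the law non-monotonic. For a two-field effective Lagrangian the answer given there is $|C_1|>|B|$. The energy then vanishes at a finite momentum $\bar k$, and this zero was interpreted as a gapless roton.

The range of possible laws has since been studied through microcausality. Following Heller et al. [2], Creminelli, Mancini and McBlain [3] and Pajer and Salehian [4] found optimal bounds on the Taylor coefficients of $\varepsilon(p)$, in units of its radius of convergence $R$. A simple example is $-\min[1+c_s,\,3(1-c_s)]\le\alpha R^2\le 1-c_s$ [3].

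These bounds have three limitations.

- The radius $R$ is a property of complex momenta, and it can lie far below the energy $\Lambda$ of the next mode. In the quartic model $R=c_s\Lambda$ when $c_s<1/\sqrt2$.
- For $\varepsilon^2(p)$, which can converge further, the conditions of [3] are only necessary.
- The extremal branches violate causality just outside the disc of convergence [4], so no theory attains them.

**What this paper is about.** We replace $R$ by the gap $\Lambda$, the lowest energy at zero momentum of any excitation other than the phonon. We determine all causal phonon laws with given $c_s$ and $\Lambda$, and construct Lagrangians for them. We set $\hbar=c=1$, take $0<c_s<1$, and write $y=p^2-\varepsilon^2$, or $y=p^2-\omega^2$ off shell.

**Original results.** The first result is a classification. Suppose that the phonon is an isolated pole with gap at least $\Lambda$ (Definition 2.1). Then it is the only singularity in the diamond $|\omega|+|p|<\Lambda$, where it obeys

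$$
y(\Lambda^2+y)=\Lambda^2p^2\,S(\kappa),\qquad 
\kappa=\frac{4\Lambda^2p^2}{(\Lambda^2+y)^2},\qquad 
S(\kappa)=\int_0^1\frac{d\sigma(u)}{1-u\kappa}. \tag{1}
$$

Here $\sigma$ is a unique positive measure, which satisfies

$$
S(0)=1-c_s^2,\qquad S(\kappa)\le\frac{2}{1+\sqrt{1-\kappa}}\quad(0\le\kappa<1). \tag{2}
$$

Conversely, take any positive $\sigma$ obeying (2) and any finite order in $p$. There is a Lorentz-invariant, ghost-free Lagrangian whose phonon reproduces (1) exactly to that order. Conditions (1)–(2) are therefore necessary and sufficient for every finite set of dispersion LECs.

The second result is a set of sharp bounds. For $p,\varepsilon\ge0$ in the diamond,

$$
\Lambda^2(\varepsilon^2-c_s^2p^2)\le(p^2-\varepsilon^2)^2,\qquad 
\Lambda^2(c_sp-\varepsilon)\le(p-\varepsilon)(p+\varepsilon)^2. \tag{3}
$$

In particular, the cubic coefficient and the momentum of a gapless roton obey

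$$
-(1+c_s)(1-c_s^2)\le\alpha\Lambda^2\le\frac{(1-c_s^2)^2}{2c_s},\qquad \bar k\ge\sqrt{c_s}\,\Lambda. \tag{4}
$$

The quartic model attains the upper bounds on $\varepsilon$ and $\alpha$. The same model with one massive vector field attains all the lower bounds. Scalar fields alone never give a stable roton, and the condition $|C_1|>|B|$ of [1] turns out to be a gradient instability.

The third result holds beyond tree level and at all momenta. If $\varepsilon(\mathbf p)$ is the lower edge of the spectrum, then $|\mathbf p|^2-\varepsilon(\mathbf p)^2$ is convex. Hence the gap of a roton on this edge cannot exceed its effective rest energy.

**Contributions and credits.** Using complex momenta to constrain dispersion laws is the idea of [2–4]. Our coordinates are the usual ones for a causal diamond [6], applied in momentum space, and our continuation argument adapts the classical Hartogs–Levi extension of meromorphic functions. Roton-like branches in relativistic gauge theories were found in [7, 8].

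The convexity in the third result is implicit in the Jost–Lehmann–Dyson representation [9]; see [10] for a related use of locality. There we claim only the application to rotons, the realization by Lagrangians, and a direct proof, which borrows a device from [11].

**Contents.** Section 2 states the assumptions, and Section 3 derives (1)–(2). Section 4 constructs the Lagrangians and their density-density correlation function. Section 5 treats the bounds and rotons. Section 6 and Appendix A go beyond tree level.

## 2 Microcausality and the gap

Consider a stationary, homogeneous and isotropic state (parity invariant, in one dimension). Let $G(\omega,p)$ be the retarded function of a local scalar observable, with momentum along a fixed axis. In position space it is a tempered distribution supported in the forward light cone. Therefore $G$ is holomorphic in the tube [5]

$$
T=\{\operatorname{Im}\omega>|\operatorname{Im}p|\},
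$$

and it is even in $p$. On $-T$ we define it as the advanced function, $G(-\omega,p)=G(\omega,p)$.

**Definition 2.1.** The function $G$ has a *phonon with sound speed $c_s$ and gap at least $\Lambda$* if it continues to a complex neighbourhood of the segment $\{-\Lambda<\omega<\Lambda,\ p=0\}$ as

$$
G=\frac{N(\omega,p)}{\omega^2-E(p)},\qquad E(p)=\varepsilon(p)^2=c_s^2p^2+O(p^4).
$$

Here $N$ is holomorphic, $E$ is holomorphic, even and real for real $p$, and the residue does not vanish identically.

As in [3, 4], an isolated pole means that phonon loops are neglected. The neighbourhood may be arbitrarily thin. Above $\Lambda$ there may be further poles or continua, and we assume no positivity of the spectral weight.

## 3 The most general phonon dispersion law

We want to continue the pole from small momenta to the whole diamond. Fix $\Lambda'<\Lambda$ and use units $\Lambda'=1$. We shall let $\Lambda'\to\Lambda$ at the end.

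### 3.1 Coordinates on the diamond

Introduce $(\tau,\xi)$ through $\omega\pm p=\tanh\frac{\tau\pm\xi}{2}$. With $X=\cosh\xi$ and $Y=\cosh\tau$,

$$
\omega=\frac{\sinh\tau}{X+Y},\qquad p=\frac{\sinh\xi}{X+Y},\qquad y=\frac{X-Y}{X+Y},\qquad \kappa=1-\frac1{X^2}. \tag{5}
$$

Real $(\tau,\xi)$ cover the diamond once. The region

$$
\mathcal D=\{|\operatorname{Im}\xi|<\operatorname{Im}\tau\le\pi/2\}
$$

is mapped into $T$, because $0<\operatorname{Im}(\tau\pm\xi)<\pi$ there.

Since $G$ is even in $\tau$, we use the variable

$$
z=\tanh^2\frac\tau2=\frac{Y-1}{Y+1},
$$

and write $G=H(z,\xi)$. The strip $|\operatorname{Im}\tau|<\pi/2$ becomes the unit disc, and real $\tau$ becomes $0\le z<1$. The line $\operatorname{Im}\tau=\pi/2$ becomes the unit circle without the point $z=1$.

As $z\to1$, the point $(\omega,p)$ tends to $(\pm1,0)$, where $G$ is regular because $\Lambda'<\Lambda$. Thus $H$ is bounded on the circle, locally uniformly for $\xi$ in the strip $\Sigma=\{|\operatorname{Im}\xi|<\pi/2\}$.

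### 3.2 Continuation of the pole

The moments

$$
m_n(\xi)=\frac1{2\pi i}\oint_{|z|=1}z^nH(z,\xi)\,dz,\qquad n=0,1,\dots
$$

are holomorphic on $\Sigma$. At each $\xi$ they are bounded independently of $n$.

Let $\xi$ first be real and small. Non-real $\tau$ then gives points of $\pm T$, and real $\tau$ gives points of the neighbourhood in Definition 2.1. So $H$ is meromorphic in the disc and bounded near its boundary.

As $\xi\to0$, the denominator $\omega^2-E(p)$ tends to $z$ uniformly on the closed disc. By Rouché's theorem it has one simple zero $z=\beta(\xi)$. The function $\beta$ is analytic, even and real, with $\beta(0)=0$. The residue theorem gives

$$
m_n=m_0\,\beta^n,\qquad m_0\not\equiv0 .
$$

The identities $m_nm_0^{n-1}=m_1^n$ now extend from small real $\xi$ to all of $\Sigma$. Define $\beta=m_1/m_0$ wherever $m_0\neq0$. Then $|m_0||\beta|^n=|m_n|$ is bounded in $n$, so $|\beta|\le1$. The singularities at the zeros of $m_0$ are therefore removable, and the maximum principle gives

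$$
\beta\ \text{holomorphic on }\Sigma,\qquad |\beta|<1. \tag{6}
$$

It remains to show that $\beta$ locates the pole everywhere. The function

$$
K(z,\xi)=\frac1{2\pi i}\oint_{|z'|=1}\frac{(z'-\beta(\xi))\,H(z',\xi)}{z'-z}\,dz'
$$

is holomorphic for $|z|<1$ and $\xi\in\Sigma$, and $K(\beta,\xi)=m_0(\xi)$. For small real $\xi$, Cauchy's formula gives $K=(z-\beta)H$. By the identity theorem the same holds in the connected interior of $\mathcal D$. Hence

$$
G=\frac{K(z,\xi)}{z-\beta(\xi)}.
$$

This continues $G$ across the real diamond, with no singularity except the phonon pole.

Finally, let $\xi$ be real with $m_0(\xi)\ne0$. If $\beta(\xi)$ were outside $[0,1)$, then $G$ would have a pole in $\mathcal D$, contradicting microcausality. By continuity,

$$
0\le\beta(\xi)<1\qquad\text{for all real }\xi. \tag{7}
$$

### 3.3 The spectral measure

The map $X=\cosh\xi$ takes $\Sigma$ onto the right half-plane, identifying $\pm\xi$. Since $\beta$ is even, the pole lies at

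$$
Y=f(X)=\frac{1+\beta}{1-\beta},
$$

with $f$ holomorphic for $\operatorname{Re}X>0$. By (6) and (7), $f$ has positive real part, is real for $X>0$, and satisfies $f(1)=1$ and $f(X)\ge1$ for $X\ge1$.

We now use Herglotz's theorem. A holomorphic function on the disc $|x|<1$ with positive real part, real coefficients and value $1$ at the origin equals

$$
\int_0^\pi\frac{1-x^2}{1-2x\cos\phi+x^2}\,d\nu(\phi)
$$

for a probability measure $\nu$. Put $x=(X-1)/(X+1)$, $u=\cos^2(\phi/2)$ and $d\sigma=2(1-u)\,d\nu$. Then

$$
\frac{f(X)}{X}=\int_0^1\frac{d\nu(u)}{u+(1-u)X^2}=1-\frac\kappa2\,S(\kappa). \tag{8}
$$

By (5), $Y/X=(1-y)/(1+y)$ and $\kappa=4p^2/(1+y)^2$. So $Y=f(X)$ reads $y(1+y)=p^2S(\kappa)$, which is (1).

The limit $p\to0$ gives $S(0)=1-c_s^2$. The condition $f\ge1$ reads $1-\kappa S/2\ge\sqrt{1-\kappa}$, which is the inequality in (2).

Now let $\Lambda'\to\Lambda$. The measures have fixed mass on $[0,1]$, so a subsequence converges weakly. The functions $S$ then converge locally uniformly for $\kappa<1$, and (1)–(2) hold with $\Lambda$.

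Let $\sigma_k=\int u^k\,d\sigma$. Solving (1) order by order gives

$$
\varepsilon^2=c_s^2p^2+(\sigma_0^2-4\sigma_1)\frac{p^4}{\Lambda^2}-(2\sigma_0^3-16\sigma_0\sigma_1+16\sigma_2)\frac{p^6}{\Lambda^4}+\dots \tag{9}
$$

For $k\ge1$, the coefficient of $p^{2k+2}$ is $-4^k\sigma_k/\Lambda^{2k}$ plus terms in lower moments. The LECs and the moments thus determine each other. Since a measure on $[0,1]$ is fixed by its moments, $\sigma$ is unique.

## 4 The microscopic Lagrangians

We now prove the converse. To the quartic model for $\Phi=\rho e^{i\theta}/\sqrt2$ we add neutral scalars $\chi_a$ and massive vectors $A_j$:

$$
\begin{aligned}
\mathcal L={}&\tfrac12(\partial\rho)^2+\tfrac12\rho^2(\partial\theta)^2-\tfrac12m^2\rho^2-\tfrac\lambda4\rho^4+\tfrac12\sum_a\big[(\partial\chi_a)^2-m_a^2\chi_a^2\big]\\
&+\sum_j\Big[-\tfrac14F_{j\mu\nu}F_j^{\mu\nu}+\tfrac12M_j^2\big(A_{j\nu}-a_j(\rho,\chi)\,\partial_\nu\theta\big)^2\Big].
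\end{aligned}\tag{10}
$$

This Lagrangian is Lorentz and $U(1)$ invariant, and it has no ghost. Only the gradients of the $a_j$ at the background will matter. Arbitrary gradients are obtained by taking $a_j/\rho^2$ affine in $\rho^2$ and $\chi$, which makes (10) polynomial in $\Phi$.

The background is $\theta=\mu t$, $\rho_0^2=(\mu^2-m^2)/\lambda$, $\chi=0$ and $A_{j\nu}=a_j\partial_\nu\theta$. The radial fluctuation $\tilde\rho$ has mass parameter $\tilde m^2=2\lambda\rho_0^2$.

### 4.1 Quadratic terms

Let $\pi=\rho_0(\theta-\mu t)$ and $\varphi=(\tilde\rho,\chi)$. The scalars mix through the term $2\mu\tilde\rho\dot\pi$.

For each vector put $W_\nu=A_\nu-a\,\partial_\nu\theta$. Its transverse components decouple, with $\omega^2=p^2+M^2$. For fields depending on $(t,x)$, the longitudinal part is

$$
\tfrac12\mathcal E^2+\tfrac12M^2(W_0^2-W_1^2),\qquad \mathcal E=\dot W_1-\partial_xW_0-\mu\,\partial_x\tilde a ,
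$$

where $\tilde a$ is the fluctuation of $a$. The field equations give $W_1=-\dot{\mathcal E}/M^2$ and $W_0=-\partial_x\mathcal E/M^2$. Hence

$$
(\Box+M^2)\mathcal E=-M^2\mu\,\partial_x\tilde a ,
$$

while the equation for $\varphi$ acquires the source $\mu\,(\partial a/\partial\varphi)\,\partial_x\mathcal E$.

Define $\Gamma_j=\mu M_j\,\partial a_j/\partial\varphi$, and let $\Omega$ be the vector of length $2\mu$ along $\tilde\rho$. In momentum space the fields $(i\pi,\varphi,-i\mathcal E_j/M_j)$ are annihilated by

$$
D(\omega,p)=\begin{pmatrix}y&\omega\Omega^T&0\\ \omega\Omega&y+\mathsf m^2&p\Gamma\\ 0&p\Gamma^T&y+\mathsf M^2\end{pmatrix}, \tag{11}
$$

where $\mathsf m^2$ and $\mathsf M^2$ are the scalar and vector mass matrices.

The conserved quadratic energy is a positive kinetic term plus the quadratic form of $D(0,p)$. The state is thus linearly stable if $D(0,p)\ge0$ for all real $p$. The principal part of the equations is $\Box$, so the response of a stable state is causal and tempered.

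### 4.2 Density-density correlation function

Let $\sigma=\sum_{j=1}^nw_j\delta_{u_j}$ obey (2). Since $S\le2$, all $u_j<1$. Take $n$ vectors and $n-1$ neutral scalars, all of mass $\Lambda$, and choose

$$
\tilde m=c_s\Lambda,\qquad 2\mu=\sqrt{1-c_s^2}\,\Lambda .
$$

Then $\mathsf m^2=\Lambda^2-\Omega\Omega^T$. Because $\sum_jw_j=1-c_s^2$, there is an orthonormal basis $e_j$ of the $\varphi$ space with $(e_j\cdot\Omega)^2=\Lambda^2w_j$. We set $\Gamma_j=2\Lambda\sqrt{u_j}\,e_j$.

Eliminating $\pi$ and the vectors from (11) leaves the inverse propagator

$$
\mathsf K-\frac{p^2}{y}\,\Omega\Omega^T,\qquad \mathsf K=\operatorname{diag}\big[(\Lambda^2+y)(1-u_j\kappa)\big]. \tag{12}
$$

Here $\Omega^T\mathsf K^{-1}\Omega=\Lambda^2S(\kappa)/(\Lambda^2+y)$. Inverting the rank-one perturbation gives the tree-level correlator of $\tilde\rho$, to all orders in derivatives:

$$
G_{\rho\rho}=\frac{1}{1-c_s^2}\,\frac{y\,S(\kappa)}{y(\Lambda^2+y)-\Lambda^2p^2S(\kappa)}. \tag{13}
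$$

It satisfies Definition 2.1, and its pole is exactly (1). For constant $S$ it reduces, up to the sign convention, to the propagator of [1].

To check stability, set $\omega=0$, so that $y=p^2$ and $\mathsf K>0$. Then $D(0,p)\ge0$ is equivalent to $\mathsf K-\Omega\Omega^T\ge0$, that is, to $S(\kappa)\le1+p^2/\Lambda^2$. This follows from (2), because at $\omega=0$

$$
\frac2{1+\sqrt{1-\kappa}}=1+\min\Big(\frac{p^2}{\Lambda^2},\frac{\Lambda^2}{p^2}\Big).
$$

### 4.3 Matching the low-energy constants

Now let $\sigma$ obey (2) and have infinite support. Its $n$-point Gauss rule is a positive atomic measure $\sigma^{(n)}$ on $(0,1)$ with the same moments $\sigma_0,\dots,\sigma_{2n-1}$. This rule underestimates the integral of any function whose $2n$-th derivative is nonnegative [12].

The function $u\mapsto(1-u\kappa)^{-1}$ has that property, so $\sigma^{(n)}$ also obeys (2). The Lagrangian built from $\sigma^{(n)}$ is stable, and by (9) it reproduces $\varepsilon^2$ through order $p^{4n}$. This completes the first result.

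The amplitude $\rho_0$ remains free. Increasing it at fixed quadratic action makes all interactions weak at the scale $\Lambda$.

## 5 Conditions for a non-monotonic dispersion law

### 5.1 Sharp bounds

We use units $\Lambda=1$ and write $c=c_s$. Since $S(\kappa)\ge1-c^2$, Eq. (1) gives $y(1+y)\ge(1-c^2)p^2$. This is the first inequality in (3). Equality holds for $\sigma\propto\delta_0$, which is the quartic model.

For the opposite bound, the Cauchy–Schwarz inequality gives $2S'^2\le SS''$, so $1/S$ is concave. At $\kappa_*=4c/(1+c)^2$, condition (2) says $S(\kappa_*)\le1+c$. A concave function lies above its chord, and therefore

$$
S(\kappa)\le\frac{1-c^2}{1-u_*\kappa}\quad(0\le\kappa\le\kappa_*),\qquad u_*=\frac{(1+c)^2}{4}. \tag{14}
$$

It follows that $0\le\sigma_1\le u_*\sigma_0$. Equation (9) gives $2c\alpha=\sigma_0^2-4\sigma_1$, which proves the bounds on $\alpha$ in (4).

Suppose now that the second inequality in (3) fails, so that

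$$
cp-\varepsilon>y\,(p+\varepsilon). \tag{15}
$$

Since $y\ge0$ by (1), we have $\varepsilon<cp$ and $(p+\varepsilon)^2<(cp-\varepsilon)/(p-\varepsilon)\le c$. Both numbers $k_\pm=p\pm\varepsilon$ therefore lie in $[0,\sqrt c)$, and

$$
\sqrt\kappa=\frac{k_++k_-}{1+k_+k_-}<\frac{2\sqrt c}{1+c}=\sqrt{\kappa_*}.
$$

We may thus insert (14) into (1). This gives $Q\le0$, where

$$
\begin{aligned}
Q&=y\big[(1+y)^2-(1+c)^2p^2\big]-(1-c^2)p^2(1+y)\\
&=\big[cp-\varepsilon-y(p+\varepsilon)\big]\big[cp+\varepsilon-y(p-\varepsilon)\big].
\end{aligned}\tag{16}
$$

By (15) the first factor is positive, and the second exceeds it by $2\varepsilon(1+y)$. So $Q>0$, a contradiction.

This proves (3). Setting $\varepsilon=0$ gives $\bar k\ge\sqrt{c_s}\,\Lambda$. More precisely, (1) shows that a gapless roton occurs in the diamond exactly when the inequality in (2) is saturated at some $0<\kappa<1$.

The bounds also constrain the zero-frequency modes of a flow with speed $v$. These have $\varepsilon=vp$ in the fluid frame, so within the diamond

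$$
p\ge\frac{\Lambda\sqrt{v^2-c_s^2}}{1-v^2}\quad(v>c_s),\qquad 
p\ge\frac{\Lambda}{1+v}\sqrt{\frac{c_s-v}{1-v}}\quad(v<c_s).
$$

### 5.2 A minimal model with a roton

Take one vector of mass $\Lambda$, no neutral scalar, and $a=g\rho^2$. The quartic Lagrangian is then supplemented by

$$
-\tfrac14F_{\mu\nu}F^{\mu\nu}+\tfrac12\Lambda^2(A_\nu-g\rho^2\partial_\nu\theta)^2 .
$$

The measure is $\sigma=(1-c^2)\delta_u$, with $u=(g\mu\rho_0)^2$. In units $\Lambda=1$, the stability condition is

$$
(p^2+c^2)(p^2+1)-4up^2=(p^2-c)^2+4(u_*-u)p^2\ge0 .
$$

It holds for all $p$ exactly when $u\le u_*$. As $u$ runs from $0$ to $u_*$, the coefficient

$$
\alpha=\frac{(1-c^2)(1-c^2-4u)}{2c}
$$

covers the whole interval (4).

At $u=u_*$ the dispersion equation is $Q=0$. The phonon saturates the second inequality in (3) for $0\le p\le\sqrt c$, and it reaches zero energy at $\bar k=\sqrt c$.

For $u$ slightly below $u_*$, the energy is positive for all $p>0$. By continuity it retains a local minimum near $\bar k$, which is a stable, gapped roton.

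### 5.3 Scalar fields alone

The vector in this model is essential. Consider any number of scalars $\psi$, with a Lagrangian that depends on their first derivatives. In the fluid frame its quadratic part is

$$
\mathcal L_2=\tfrac12\dot\psi^TK_t\dot\psi-\tfrac12\nabla\psi^T\!\cdot K_x\nabla\psi+\tfrac12\psi^TJ\dot\psi-\tfrac12\psi^TU\psi ,
$$

with $J$ antisymmetric. Assume stability, in the form $K_t>0$, $K_x>0$ and $U\ge0$.

For $p>0$ and a complex unit vector $\psi$, the equation

$$
\psi^\dagger(-\omega^2K_t+i\omega J+p^2K_x+U)\psi=0
$$

has one positive root $\omega_\psi(p)$, which increases strictly with $p$. As $\omega$ grows from zero, the matrix first becomes singular at $\min_\psi\omega_\psi(p)$, so this is the lowest frequency. The minimum is attained, hence it also increases strictly. There is no roton.

The effective Lagrangian of [1] contains $\tfrac12(\partial\tilde\rho)^2+\tfrac12B^2(\partial\tilde\theta)^2+C_1\,\partial\tilde\rho\cdot\partial\tilde\theta$. Therefore

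$$
K_x=\begin{pmatrix}1&C_1\\ C_1&B^2\end{pmatrix},
$$

and $|C_1|>|B|$ means $\det K_x<0$. The determinant of the mode matrix at $\omega=0$ is

$$
B^2\tilde m^2p^2\Big(1-\frac{p^2}{\bar k^2}\Big),\qquad \bar k=\frac{\tilde m}{\sqrt{C_1^2/B^2-1}},
$$

with the same $\bar k$ as in [1].

For $p>\bar k$ the energy is unbounded below. If $K_t>0$, the two roots $\omega^2$ have negative product, so one mode grows exponentially. That Lagrangian does give $\alpha<0$ at low momentum, but its zero at $\bar k$ marks the onset of an instability. The model of Section 5.2 produces such a zero in a stable theory.

## 6 Beyond tree level

We now drop the assumption of an isolated pole. Let $C(t,\mathbf x)=\langle[O(t,\mathbf x),O(0)]\rangle$ be a nonzero tempered distribution that vanishes for $|\mathbf x|>|t|$. Define

$$
\varepsilon(\mathbf p)=\inf\{|\omega|:(\omega,\mathbf p)\in\operatorname{supp}\tilde C\}.
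$$

For the density in an isotropic ground state, this is the lower edge of the inelastic dynamic structure factor, including multiphonon states. Appendix A proves that

$$
|\mathbf p|^2-\varepsilon(\mathbf p)^2\quad\text{is finite and convex.} \tag{17}
$$

Suppose that the edge has a roton, $\varepsilon\simeq\Delta+(p-p_0)^2/2m_*$. The convex function in (17) has slope $2p_0$ at $p_0$ and lies above its tangent. Therefore

$$
\varepsilon(p)^2\le\Delta^2+(p-p_0)^2\quad\text{for all }p,\qquad \Delta\le m_*. \tag{18}
$$

Without information on the gap, (17) cannot be improved. Take any isotropic $\varepsilon\ge0$ that obeys (17) and has $\varepsilon(0)=0$; then $\varepsilon\le p$. The supporting lines of $p^2-\varepsilon^2$ express $\varepsilon$ as an infimum of hyperbolas

$$
h_j=\sqrt{(p-b_j)^2+\Delta_j^2},\qquad b_j\ge0,\quad\Delta_j\ge0 .
$$

On a bounded range of momenta, finitely many of them, with $\Delta_j>0$, approximate $\varepsilon$ to within any given $\delta$.

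In (10), pair each $\chi_j$ with its own vector, and choose $m_j^2=M_j^2=b_j^2+\Delta_j^2$ and $|\Gamma_j|=2b_j$. By (11) the pair obeys $(y+M_j^2)^2=4b_j^2p^2$, so it is stable and its lower branch is $h_j$.

Give the quartic sector the gap $\delta$. By (1) its phonon has $y\le\delta p$, so it lies above $p-\delta\ge\varepsilon-\delta$. The lowest tree-level frequency of the whole theory then differs from $\varepsilon$ by at most $\delta$ on the chosen range.

## 7 Conclusions and perspectives

Given the sound speed and the gap, the causal phonon laws are parametrized by the measures obeying (2). Every allowed finite set of dispersion LECs comes from a Lagrangian of the form (10). The quartic model gives the highest possible phonon energy, and adding one vector gives the lowest, ending in a gapless roton at $\sqrt{c_s}\,\Lambda$.

These bounds use a different input from those of [3, 4], which remain optimal at fixed $R$. They need only two measurable quantities, hold throughout the diamond, and are attained by explicit theories.

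Three limitations remain. The classification neglects phonon loops, and only (17)–(18) are exact. The Lagrangians (10) are weakly coupled effective theories that are not renormalizable in general. Finally, we have proved linear stability only. Whether the model of Section 5.2 becomes a supersolid near $u=u_*$ requires a nonlinear analysis, which is a natural next step together with its study on a transonic background.

## Appendix A Convexity of the spectral edge

Fix momenta $\mathbf p_0,\mathbf p_1$. For $j=0,1$ choose $0<E_j<\varepsilon(\mathbf p_j)$, or $E_j=0$ if $\varepsilon(\mathbf p_j)=0$.

**Smoothing.** Convolve $C$ with a narrow, compactly supported approximate identity. Then multiply it by a Schwartz function that equals one at the origin and whose Fourier transform has small support. These approximants converge to $C$ as distributions, so it suffices to treat them.

After rescaling, we may thus assume that $C$ is a Schwartz function supported in $|\mathbf x|\le|t|+r$, with $\int|C|\le1$. Moreover, $\tilde C=0$ for $|\omega|<E_j$ and $|\mathbf p-\mathbf p_j|<2\eta$, with $\eta>0$ independent of the approximant.

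For $\operatorname{Re}s>0$ and complex $\mathbf k$, define

$$
F(s,\mathbf k)=\int e^{-t^2/4s-i\mathbf k\cdot\mathbf x}\,C\,dt\,d\mathbf x .
$$

For real $s$, the support of $C$ gives

$$
|F(s,\mathbf p+i\mathbf q)|\le e^{sq^2+rq},\qquad q=|\mathbf q|. \tag{A1}
$$

At real momentum, $F=\sqrt{s/\pi}\int e^{-s\omega^2}\tilde C\,d\omega$. Hence $|F|\le e^{-sE_j^2}$ for $|\mathbf p-\mathbf p_j|<2\eta$.

**Combining the two estimates.** Let $|\mathbf p-\mathbf p_j|<\eta$. For a real vector $\mathbf a$ of length $a>0$, put

$$
h(s)=e^{-(a^2+ra)/s}F(s,\mathbf p+i\mathbf a/s).
$$

On the support of $C$ we have $t^2/4-\mathbf a\cdot\mathbf x+a^2+ra\ge0$. Therefore $|h|\le1$ for $\operatorname{Re}s>0$.

For large real $s$, apply the two-constants theorem to $\zeta\mapsto F(s,\mathbf p+\zeta\mathbf a/a)$ on the upper half-disc of radius $\eta$. The function is bounded by $e^{-sE_j^2}$ on the diameter and by $e^{s\eta^2+r\eta}$ on the arc. Seen from $\zeta=ia/s$, the arc has harmonic measure $O(1/s)$. Thus $h(s)=O(e^{-sE_j^2})$.

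The function $h(s)e^{sE_j^2}$ has exponential type. It is bounded on the positive axis, and bounded by one as $s$ approaches the imaginary axis. The Phragmén–Lindelöf principle, applied in each quadrant and then in the half-plane, bounds it by one. Taking $\mathbf a=s\mathbf q$ gives

$$
|F(s,\mathbf p+i\mathbf q)|\le e^{s(q^2-E_j^2)+rq}. \tag{A2}
$$

**Interpolation.** Let $\mathbf d=\mathbf p_1-\mathbf p_0$, $d=|\mathbf d|$ and $|\mathbf p-\mathbf p_0|<\eta$. Consider

$$
\Psi(\zeta)=e^{(s+1)d^2\zeta^2}F(s,\mathbf p+\zeta\mathbf d).
$$

By (A1), $|\Psi|\le e^{(s+1)d^2\ell^2+r^2/4}$ on the line $\operatorname{Re}\zeta=\ell$. By (A2), the lines $\ell=0,1$ carry the extra factor $e^{-sE_\ell^2}$. For $0<\ell<1$, the three-lines theorem yields

$$
F(s,\mathbf p+\ell\mathbf d)=O(e^{-sL}),\qquad L=(1-\ell)E_0^2+\ell E_1^2-\ell(1-\ell)d^2 .
$$

A Laplace transform of an integrable function decays as $e^{-sL}$ only if the function vanishes below $L$. So the part of $\tilde C(\omega,\mathbf p+\ell\mathbf d)$ that is even in $\omega$ vanishes for $\omega^2<L$. The same argument applied to $\partial_tC$ treats the odd part.

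Removing the smoothing and letting $E_j\to\varepsilon(\mathbf p_j)$, we obtain

$$
\varepsilon(\mathbf p_0+\ell\mathbf d)^2\ge(1-\ell)\,\varepsilon(\mathbf p_0)^2+\ell\,\varepsilon(\mathbf p_1)^2-\ell(1-\ell)d^2 .
$$

If $\varepsilon$ were infinite at one point, this would make it infinite everywhere, and $C$ would vanish. Hence $\varepsilon$ is finite, and the inequality is (17).
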